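\documentclass{amsart}

\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}

\newcommand{\la}{\lambda}

\title{Brion's theorem for Gelfand-Tsetlin polytopes via symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhlin proved that Brion's theorem, applied to the Gelfand-Tsetlin polytope of a regular weight, specializes term by term to Weyl's character formula: the $n!$ simplicial vertices give its summands and the other vertices give zero. We deduce this from the symmetry of Schur polynomials. Dilating the polytope shows that the individual vertex contributions inherit the symmetry. This forces the vanishing and leaves just one cone, a product of chains, to be computed.
\end{abstract}

\maketitle

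\section{Introduction}

We begin with the notation and the standard facts that will be needed, and then formulate the theorem.

\subsection{Schur polynomials and Gelfand-Tsetlin polytopes}
Integral weights of $\mathfrak{gl}_n$ are vectors $\mu\in\mathbb Z^n$, and $e^\mu$ stands for $x_1^{\mu_1}\cdots x_n^{\mu_n}$. The group $S_n$ permutes both the variables and the coordinates, so that $w(e^\mu)=e^{w\mu}$. A weight $\la$ is \emph{dominant} if $\la_1\ge\dots\ge\la_n$, and it is also \emph{regular} if these inequalities are strict.

Consider real triangular arrays $A=(A_{i,j})$ with $0\le i\le n-1$ and $1\le j\le n-i$, where $i$ numbers the rows from the top. For a dominant integral $\la$, the Gelfand-Tsetlin polytope $GT_\la$ consists of the arrays with top row $\la$ such that
\begin{equation}\label{gt}
A_{i-1,j}\ge A_{i,j}\ge A_{i-1,j+1}\qquad(i\ge1).
\end{equation}
The outer terms in \eqref{gt} are the \emph{upper neighbors} of $A_{i,j}$. Let $r_i(A)$ be the sum of row $i$, and put $r_n(A)=0$. The \emph{weight} $\mu_A$ of an array has coordinates
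$$
(\mu_A)_i=r_{i-1}(A)-r_i(A).
$$
Knowing $\mu_A$ is the same as knowing all the row sums. The coordinates of $\mu_A$ add up to $r_0(A)$, and the last of them is the bottom entry $A_{n-1,1}$.

The character of the irreducible module with highest weight $\la$ is the Schur (Laurent) polynomial
$$
s_\la=\sum_{A\text{ integer point of }GT_\la}e^{\mu_A}.
$$
We take this as the definition of $s_\la$. The main proof needs only one familiar property of it. For completeness we recall the argument of Bender and Knuth \cite{bk}, written for arrays as in \cite{kb}.

\begin{lemma}\label{sym}
The polynomial $s_\la$ is symmetric.
\end{lemma}

\begin{proof}
Fix all rows except row $i$, where $1\le i\le n-1$. The entries $A_{i,j}$ then range independently over the intervals $[a_j,b_j]$, where $a_j=\max(A_{i-1,j+1},A_{i+1,j})$ and $b_j=\min(A_{i-1,j},A_{i+1,j-1})$, with nonexistent entries omitted. Since $a_j$ and $b_{j+1}$ are the maximum and minimum of the same pair, $\sum_j(a_j+b_j)=r_{i-1}+r_{i+1}$. Thus the involution replacing each $A_{i,j}$ in row $i$ by $a_j+b_j-A_{i,j}$ turns $r_i$ into $r_{i-1}+r_{i+1}-r_i$. This exchanges coordinates $i$ and $i+1$ of the weight.
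\end{proof}

\subsection{Brion's theorem}
To a point $a\in\mathbb Z^m$ attach the monomial $\mathbf t^a=t_1^{a_1}\cdots t_m^{a_m}$. Let $K\subset\mathbb R^m$ be a pointed rational polyhedral cone with apex $0$. The series $\sum_{a\in K\cap\mathbb Z^m}\mathbf t^a$ sums to a rational function of the form
\begin{equation}\label{cone}
\sigma(K)=\frac{\text{a Laurent polynomial}}{\prod_u(1-\mathbf t^u)},
\end{equation}
where $u$ runs over the primitive integer vectors on the edges of $K$. For $v\in\mathbb Z^m$ one has $\sigma(v+K)=\mathbf t^v\sigma(K)$.

\begin{theorem}[Brion \cite{bri}]\label{brion}
Let $P\subset\mathbb R^m$ be a polytope with integer vertices, and let $C_v$ be its tangent cone at the vertex $v$. Then
$$
\sum_{a\in P\cap\mathbb Z^m}\mathbf t^a=\sum_{v\text{ vertex of }P}\sigma(C_v).
$$
\end{theorem}

Proofs of \eqref{cone} and of Theorem~\ref{brion} can be found in \cite[ch.~13]{barv}. A vertex $v$ is called \emph{simplicial} if $C_v$ is a simplicial cone, that is, if $v$ lies on exactly $\dim P$ facets.

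\subsection{The main result}
In the space of triangular arrays the variables are $t_{i,j}$. Let $F$ be the substitution $t_{0,j}\mapsto x_1$ and $t_{i,j}\mapsto x_{i+1}/x_i$ for $i\ge 1$. Then $F(\mathbf t^A)=e^{\mu_A}$ for every integer array $A$. We regard $F$ as a ring homomorphism defined on those rational functions which can be written with a denominator not sent to zero. Put
$$
D=\prod_{1\le i<j\le n}(1-x_j/x_i).
$$

\begin{theorem}[Makhlin {\cite[Theorem 1.3]{mak}}]\label{main}
Let $\la$ be a regular dominant integral weight. Then $GT_\la$ has exactly $n!$ simplicial vertices. For each $w\in S_n$ a unique one of them, $v$, satisfies $F(\mathbf t^v)=w(e^\la)$, and its contribution is
$$
F(\sigma(C_v))=w(e^\la/D).
$$
All non-simplicial vertices $v$ have $F(\sigma(C_v))=0$.
\end{theorem}

The difficulty lies in the last assertion. In \cite{mak} the tangent cones are split into cones attached to graphs, and the edges of these are classified. The vanishing is then proved by an induction with three cases, which involves perturbing and truncating the cones and ends in an explicit cancellation. Feigin and Makhlin \cite{fm} obtain a Hall-Littlewood version by developing a theory of generalized Gelfand-Tsetlin polyhedra.

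The proof below has no induction and computes no non-simplicial cone. It does not assume Weyl's formula $s_\la=\sum_w w(e^\la/D)$, which for regular $\la$ remains a corollary, as it is in \cite{mak}.

Several ingredients are known. The description of the vertices (Propositions~\ref{vert} and~\ref{simp}) is in \cite{mak}; see also \cite{dm,kst}. The fact that the weight map contracts no edge, which underlies Proposition~\ref{defined}, is noted by Dupraz and Monin \cite{dupmon}. We reprove these statements. Letting the polytope in Brion's formula vary while its cones stay fixed is a classical device \cite{bri,bv}. It was recently applied to Gelfand-Tsetlin and string polytopes in \cite{ms,dupmon}, with the aim of extending character formulas to all weights. Recovering a character formula from its highest term by Weyl group symmetry is familiar from the algebraic proofs of Weyl's formula. What appears to be new is the passage from symmetry to the individual vertices, in Proposition~\ref{equiv} and the proof of Theorem~\ref{zero}.

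Singular weights are treated in Section~\ref{singular}.

\section{Proof of the main theorem}

We first describe the vertices and see that their cones do not depend on the regular weight. This allows us to choose $\la$ so that different vertices have different weights. For that $\la$ we show that the symmetry of Schur polynomials holds vertex by vertex, and both the vanishing and the formula for simplicial vertices follow.

Until Proposition~\ref{simp}, $\la$ may be any dominant integral weight. An inequality is \emph{tight} at a point if it holds there with equality.

\begin{proposition}\label{vert}
A point of $GT_\la$ is a vertex exactly when each of its entries below the top row equals an upper neighbor. In particular, all entries of a vertex are among $\la_1,\dots,\la_n$.
\end{proposition}

\begin{proof}
A point with this property is determined by its top row and its tight inequalities, so it is a vertex. Suppose instead that an entry $a$ in row $i\ge 1$ lies strictly between its upper neighbors. Row $i-1$ is non-increasing, so it does not contain the value $a$. Add $\varepsilon$ to all entries equal to $a$ in rows $i,\dots,n-1$. Tight inequalities remain tight, so the point stays in $GT_\la$ for small $\varepsilon$ of either sign. Hence it is not a vertex.
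\end{proof}

For a vertex $v$ put $K_v=C_v-v$. This cone consists of the arrays with zero top row that satisfy those inequalities \eqref{gt} which are tight at $v$.

\begin{proposition}\label{defined}
The specialization $c_v=F(\sigma(K_v))$ is well defined, and consequently $F(\sigma(C_v))=e^{\mu_v}c_v$.
\end{proposition}

\begin{proof}
By \eqref{cone} it is enough to check that $\mu_u\ne0$ when $u$ spans an edge of $K_v$. The arrays $\max(u,0)$ and $\min(u,0)$, taken entrywise, lie in $K_v$ and add up to $u$. Both are therefore nonnegative multiples of $u$, so the nonzero entries of $u$ all have the same sign. Thus some row sum of $u$ is nonzero.
\end{proof}

For $w\in S_n$ let $v_w$ be the array whose row $i$ lists $(w\la)_{i+1},\dots,(w\la)_n$ in non-increasing order. Each row arises from the previous one by deleting an entry, so $v_w$ lies in $GT_\la$ and is a vertex by Proposition~\ref{vert}. Its weight is $w\la$.

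Let $\varphi\colon\{\la_1,\dots,\la_n\}\to\mathbb Z$ be strictly increasing. By Proposition~\ref{vert}, applying $\varphi$ to all entries is a bijection from the vertices of $GT_\la$ to those of $GT_{\varphi(\la)}$. We call it \emph{relabeling}. It takes $v_w$ to $v_w$. It preserves the set of tight inequalities, and hence $K_v$ and $c_v$.

\begin{proposition}\label{simp}
If $\la$ is regular, then the simplicial vertices of $GT_\la$ are precisely the $n!$ distinct vertices $v_w$.
\end{proposition}

\begin{proof}
Any given inequality in \eqref{gt} is the only tight one at some point of $GT_\la$. To get such a point, fill in the rows from the top, placing every entry strictly between its upper neighbors except for the one prescribed equality; the rows remain strictly decreasing throughout. So $\dim GT_\la=\binom n2$, and the inequalities correspond bijectively to the facets.

At a vertex, each of the $\binom n2$ entries below the top row equals at least one upper neighbor. The vertex is thus simplicial if and only if no entry equals both, that is, if and only if no row contains a repeated value. By Proposition~\ref{vert} this means that each row is the previous one with an entry deleted. Such vertices are the $v_w$, and their weights $w\la$ are distinct.
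\end{proof}

Theorem~\ref{main} is now reduced to two claims: $c_v=0$ if $v$ is not one of the $v_w$, and $c_{v_w}=w(1/D)$. Relabeling affects neither claim, so it suffices to prove them for a single regular weight. For the rest of this section let
$$
\la_j=(n+1)^{n-j}.
$$
Uniqueness of expansions in base $n+1$ gives the following property.
\begin{itemize}
\item[$(*)$] The sum of at most $n$ numbers taken from $\{\la_1,\dots,\la_n\}$, with repetitions allowed, determines these numbers up to order.
\end{itemize}
In particular, each row of a vertex is determined by its sum, so \emph{a vertex is determined by its weight}. We may therefore define, for $\mu\in\mathbb Z^n$,
$$
c(\mu)=\begin{cases}c_v&\text{if $\mu=\mu_v$ for a vertex $v$ of $GT_\la$,}\\0&\text{if $\mu$ is not the weight of a vertex.}\end{cases}
$$

\begin{proposition}\label{equiv}
For all $w\in S_n$ and $\mu\in\mathbb Z^n$ one has $c(w\mu)=w(c(\mu))$.
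\end{proposition}

\begin{proof}
For an integer $k\ge1$ the polytope $GT_{k\la}=k\,GT_\la$ has vertices $kv$, with $K_{kv}=K_v$. Applying $F$ to Brion's theorem for this polytope gives
\begin{equation}\label{dilate}
s_{k\la}=\sum_\mu c(\mu)\,(e^\mu)^k.
\end{equation}
By Lemma~\ref{sym},
$$
0=s_{k\la}-w(s_{k\la})=\sum_\mu\big(c(w\mu)-w(c(\mu))\big)\,(e^{w\mu})^k\qquad\text{for all }k\ge1.
$$
The sum is finite, its coefficients do not depend on $k$, and the $e^{w\mu}$ are distinct nonzero elements of the field $\mathbb Q(x_1,\dots,x_n)$. By the Vandermonde determinant, all the coefficients vanish.
\end{proof}

\begin{theorem}\label{zero}
If $c_v\neq0$, then $v=v_w$ for some $w\in S_n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{equiv}, the function $c$ is nonzero at every permutation of $\mu_v$, so every such permutation is the weight of a vertex. The last coordinate of the weight of a vertex is its bottom entry, which is one of the $\la_j$. Hence all $n$ coordinates of $\mu_v$ are among the $\la_j$. They add up to $\la_1+\dots+\la_n$, so $(*)$ gives $\mu_v=w\la$ for some $w$. Since a vertex is determined by its weight, $v=v_w$.
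\end{proof}

For example, when $n=3$ the only non-simplicial vertex has rows $(16,4,1)$, $(4,4)$, $(4)$ and weight $(13,4,4)$. It contributes zero because no vertex has bottom entry $13$.

One computation remains.

\begin{proposition}\label{top}
For every $w\in S_n$ one has $c_{v_w}=w(1/D)$.
\end{proposition}

\begin{proof}
Since $c_{v_w}=c(w\la)=w(c(\la))$, we may assume that $w$ is the identity. The vertex then has entries $\la_{i+j}$, and its cone $K_{v_w}$ is given by the independent chains
$$
0=y_{0,b}\le y_{1,b-1}\le\dots\le y_{b-1,1},\qquad 1\le b\le n.
$$
Its integer points are freely generated by the arrays $u_{a,b}$, $1\le a<b\le n$, where $u_{a,b}$ has ones in the positions $(i,b-i)$ with $a\le i<b$ and zeros elsewhere. So $\sigma(K_{v_w})=\prod_{a<b}(1-\mathbf t^{u_{a,b}})^{-1}$. Finally, $F(\mathbf t^{u_{a,b}})=\prod_{a\le i<b}x_{i+1}/x_i=x_b/x_a$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

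\section{Singular weights}\label{singular}

In \cite[Theorem 3.1]{mak} the result is extended to singular weights by means of normal fans and polar duality. If Weyl's formula is taken as known, the extension can be read off from \eqref{dilate}. Accordingly, in this section only, we use the classical identity $s_\la=\sum_{w\in S_n}w(e^\la/D)$ for all dominant integral $\la$ (see \cite[ch.~I, \S\S3 and 5]{mac}).

The vertex $v_w$ depends only on its weight $w\la$, so the distinct $v_w$ are indexed by the orbit $S_n\la$.

\begin{theorem}[Makhlin]\label{sing}
Let $\la$ be any dominant integral weight. A vertex $v$ of $GT_\la$ has $F(\sigma(C_v))\ne0$ if and only if it is one of the $v_w$, and in that case
$$
F(\sigma(C_v))=\sum_{w:\ w\la=\mu_v}w(e^\la/D).
$$
\end{theorem}

\begin{proof}
We claim that every vertex satisfies
\begin{equation}\label{general}
c_v=\sum_{w:\ v_w=v}w(1/D).
\end{equation}
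After relabeling, we may assume that every $\la_j$ is a power of $n+1$. Then $(*)$ holds, vertices are determined by their weights, and \eqref{dilate} follows as before. Combining it with Weyl's formula, we get
$$
\sum_\mu c(\mu)\,(e^\mu)^k=\sum_{w\in S_n}w(1/D)\,(e^{w\la})^k\qquad\text{for all }k\ge1,
$$
and the Vandermonde determinant yields \eqref{general}.

It remains to see that a nonempty sum in \eqref{general} is nonzero. Up to a permutation of the variables, it is the sum over the stabilizer of $\la$. The stabilizer fixes $D'=\prod_{\la_i>\la_j}(1-x_j/x_i)$. Weyl's formula for the zero weight, applied to each block of equal coordinates of $\la$, then shows that the sum equals $1/D'$.
\end{proof}

\end{document}
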